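\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Polygonization beyond the Strain-Gradient Limit of a Nonlinear Dislocation Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how edge dislocations arrange themselves when they minimize a geometrically nonlinear energy with mixed growth. We work in the regime of $N=|\log\e|$ dislocations, whose $\Gamma$-limit is strain-gradient plasticity, and assume that the limit problem has a regular minimizer, as it does for every uniform bending. Although this minimizer has a bounded dislocation density, the dislocations are never evenly spread. In single and double slip we compute the minimal energy up to an error of order one per dislocation and deduce that the dislocations form walls. In single slip the walls have distance $N^{-1/4}$ and the dislocations in a wall have distance $N^{-3/4}$. In double slip the walls are macroscopic: every limit of minimizers is a rectifiable network of tilt boundaries with finite Read--Shockley energy. The main tool is an inequality which counts close pairs of dislocations by means of an X-ray transform.
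\end{abstract}

\noindent\textbf{\textit{Mathematics Subject Classification:}} 49J45, 74C05, 74E15, 74G65

\section{Introduction}

A plastically bent crystal stores edge dislocations with a density proportional to the curvature of its lattice, \cite{Ny53}. When the crystal is annealed, the dislocations line up in walls which separate almost perfect subgrains. This effect is called polygonization, \cite{Ca49}. It is the basic example for the hypothesis that dislocation patterns are structures of low energy, \cite{KW89}, and it is usually explained by computing the energy of a given wall, \cite{ReSh50}. In this paper we derive it by minimizing an elastic energy, without an ansatz for the pattern.

We consider a semi-discrete planar model in which the strain $\beta:\Omega\to\R^{2\times2}$ satisfies $\curl\beta=\sum_i\e\xi_i\delta_{x_i}$. Here $\e$ is the lattice spacing and the $\xi_i$ are Burgers vectors. For about $N=|\log\e|$ dislocations the rescaled energy $\Gamma$-converges to the strain-gradient energy
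\begin{equation}\label{eq:sg}
\int_\Omega\frac12\cC\beta:\beta\,dx+\int_\Omega\varphi\Big(\frac{d\mu}{d|\mu|}\Big)\,d|\mu|,\qquad\mu=\curl\beta .
\end{equation}
This was shown in \cite{GaLePo10} for linearized elasticity and, up to a global rotation, in \cite{MuScZe14} for nonlinear elasticity. In \cite{Gi19}, Ginster proves it for the energies with mixed growth from \cite{ScZe12}, which need no cut-off around the dislocations. See \cite{Gi19b,KuMa23} for other planar models and \cite{CoGaMa22} for three dimensions.

The limit \eqref{eq:sg} does not see how the dislocations are arranged. In the recovery sequences of \cite{GaLePo10,MuScZe14,Gi19} they sit on a grid of mesh $N^{-1/2}$. For the scalar analogue, the Coulomb gas, this is the true spacing in minimizers, \cite{SaSe15,RoSe15}.

Walls have so far been obtained in situations where the leading order of the energy produces them. With $1/\e$ dislocations a diffuse density has infinite limit energy and grain boundaries emerge, \cite{LaLu16,FoGaSp23}, see also \cite{ScTo26}. For one Burgers vector and a quadratic confinement, the mean-field minimizer is itself a single wall, \cite{MoRoSc19}. The limit energy derived in \cite{FaPaPo19} admits polycrystalline minimizers for piecewise constant boundary data. In a uniformly bent crystal, by contrast, a constant dislocation density minimizes \eqref{eq:sg}.

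Our contribution is the analysis of the next order for the model of \cite{Gi19}. Let $F_0$ be the minimum of the limit problem and $\cS$ the self-energy of a regular minimizer. In Theorem \ref{thm:energy} we show that the rescaled energy satisfies
\[
\inf F_\e=F_0-\kappa\,\cS\,\frac{\log N}{N}+O\Big(\frac1N\Big),\qquad
\kappa=\begin{cases}3/4&\text{in single slip},\\ 1&\text{in double slip}.\end{cases}
\]
Evenly spread dislocations reach at best $\kappa=1/2$. The error term is small enough to determine the pattern. In single slip a new length $N^{-1/4}$ appears, the distance between walls, Theorem \ref{thm:walls}. In double slip the diffuse minimizer of \eqref{eq:sg} is not a limit of minimizers at all, and every limit consists of subgrain boundaries, Theorem \ref{thm:limit}.

The difficulty in the lower bound is that the energy does not control the dislocation density. Indeed, the curl of an infinitesimal rotation field is an arbitrary gradient and costs nothing. We use the longitudinal X-ray transform, which annihilates gradients, and integrate only over those directions in which the locally favourable Burgers vectors cannot cancel.

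Several ingredients have precedents. The splitting around the macroscopic minimizer follows the theory of Coulomb gases, \cite{SaSe15}. The representation of a kernel by overlapping discs goes back to \cite{FeLl86}. One-dimensional projections are used for anisotropic mean-field energies in \cite{CaSh24}, and the idea that a logarithmic estimate excludes diffuse densities is from \cite{LaLu16,FoGaSp23}. Our constructions refine dyadically, as in \cite{KoMu94,Xi03}.

The paper is structured as follows. Subsections \ref{sec:setting} and \ref{sec:main} contain the setting and the results. Section \ref{sec:count} is devoted to the counting inequality. In Section \ref{sec:lin} we linearize the energy with the help of the rigidity estimate of \cite{Gi19}. The expansion of the energy is proved in Section \ref{sec:energy} and the results on the pattern in Section \ref{sec:pattern}.

\subsection{Setting of the Problem}\label{sec:setting}

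Let $\Omega\subseteq\R^2$ be a bounded, simply connected Lipschitz domain, $\mathbb S\subseteq\R^2$ a lattice of rank two, and $N=|\log\e|$. We write $J$ for the rotation by $\pi/2$, $v^\perp=Jv$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$. These operators act row by row, so that $\curl(\omega J)=-\nabla\omega$.

A dislocation density is a measure $\mu=\sum_i\e\xi_i\delta_{x_i}$ with $\xi_i\in\mathbb S\setminus\{0\}$ such that the discs $B_{\rho_\e}(x_i)$ are disjoint and contained in $\Omega$. We assume that
\[
\rho_\e/\e^s\to\infty\ \text{ for all }s\in(0,1),\qquad N\rho_\e\to0 .
\]
Fix $1<p<2$ and let $\Phi(A)=\min\{|A|^2,|A|^p\}$. The energy density $W:\R^{2\times2}\to[0,\infty)$ satisfies:
\begin{enumerate}
\item $W$ is continuous, and of class $C^3$ near $SO(2)$;
\item $W(RA)=W(A)$ for all $R\in SO(2)$;
\item $c\,\Phi(\dist(A,SO(2)))\le W(A)\le C\,\Phi(\dist(A,SO(2)))$.
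\end{enumerate}
This is the model of \cite{Gi19} with two restrictions. We ask for one more derivative of $W$, and we take $\rho_\e$ small enough for walls to be admissible.

The tensor $\cC=D^2W(Id)$ vanishes on skew matrices and is positive definite on symmetric ones. Let $\eta_\xi(x)=\eta(x)\xi$ be the $(-1)$-homogeneous solution of $\curl\eta_\xi=\xi\delta_0$, $\operatorname{div}\cC\eta_\xi=0$ in $\R^2$. The self-energy and its relaxation are
\[
\psi(\xi)=\frac12\int_{S^1}\cC\eta_\xi:\eta_\xi\,d\mathcal H^1=\Psi\xi\cdot\xi,\qquad
\varphi(v)=\min\Big\{\sum_kt_k\psi(\xi_k):\sum_kt_k\xi_k=v,\ t_k\ge0,\ \xi_k\in\mathbb S\Big\},
\]
where $\Psi$ is a positive definite symmetric matrix, see \cite{GaLePo10}. The function $\varphi$ is the support function of the polygon
\[
Z=\{z\in\R^2: z\cdot\xi\le\psi(\xi)\text{ for all }\xi\in\mathbb S\}.
\]

We allow for a load $\Sigma\in L^\infty(\Omega;\R^{2\times2}_{\rm sym})$, for example a thermal stress. With $e(A)=\sqrt{A^TA}-Id$, the rescaled energy is
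\[
F_\e(\mu,\beta)=\frac1{\e^2N^2}\int_\Omega W(\beta)\,dx-\frac1{\e N}\int_\Omega\Sigma:e(\beta)\,dx .
\]
Correspondingly, $F(\beta)$ denotes the energy \eqref{eq:sg} minus $\int_\Omega\Sigma:\beta\,dx$.

\begin{definition}\label{def:reg}
A field $\beta_0\in L^\infty(\Omega;\R^{2\times2})$ is a \emph{regular minimizer} if the following holds.
\begin{enumerate}
\item The density $\mu_0=\curl\beta_0$ is a nonempty finite sum $\sum_mq_mb_m$. Here $b_m\in\mathbb S\setminus\{0\}$, and $q_m\not\equiv0$ is a nonnegative Lipschitz function on a Lipschitz domain $\Omega_m\subseteq\Omega$, extended by zero.
\item There is a Lipschitz map $\zeta:\overline\Omega\to Z$ with $\cC\beta_0-\Sigma=\nabla^\perp\zeta$ in $\Omega$ and $\zeta\cdot b_m=\psi(b_m)$ in $\Omega_m$.
\end{enumerate}
A vector $\xi\in\mathbb S\setminus\{0\}$ is \emph{active} at $x$ if $\zeta(x)\cdot\xi=\psi(\xi)$. We speak of \emph{single slip} if at most one vector is active at each point of $\overline\Omega$. We speak of \emph{double slip} if the indices can be grouped into pairs $m,m'$ such that $\Omega_m=\Omega_{m'}$, the vectors $b_m,b_{m'}$ are linearly independent, and $q_m,q_{m'}$ are bounded away from zero in $\Omega_m$.
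\end{definition}

The second condition is the Euler--Lagrange equation of the convex functional $F$. Hence $\beta_0$ minimizes $F$ for its own tangential boundary values. We fix a regular minimizer and set
\[
F_0=F(\beta_0),\qquad\cS=\int_\Omega\varphi(\mu_0)\,dx=\int_\Omega\zeta\cdot\mu_0\,dx=\sum_m\psi(b_m)\int_\Omega q_m\,dx>0.
\]

\begin{remark}\label{rem:bend}
A uniform bending is described by $\Sigma=0$ and $\beta_0(x)=-(a\cdot x)J$ with $a\ne0$, so that $\mu_0=a$. It is always a regular minimizer, with constant $\zeta$. If $a$ is the outer normal of one of the four or six edges of $Z$, take for $\zeta$ the midpoint of this edge, which gives single slip. For every other $a$, take the vertex of $Z$ which maximizes $z\cdot a$, which gives double slip. Definition \ref{def:reg} also covers stressed states and states with purely elastic zones.
\end{remark}

Finally, we prescribe the boundary values of $N\beta_0$. Their circulation has to be a lattice vector, so we round it. Let $N_m\ge N$ be the smallest number for which $N_m\int q_m\,dx$ is an integer, fix bounded fields $\beta_m$ with $\curl\beta_m=q_mb_m$, and set
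\[
\bar\beta=N\beta_0+\sum_m(N_m-N)\beta_m,\qquad\bar\mu=\sum_mN_mq_mb_m .
\]
Note that $N_m-N$ is bounded. A pair of a dislocation density $\mu$ and a strain $\beta\in L^p(\Omega;\R^{2\times2})$ is \emph{admissible} if
\begin{equation}\label{eq:bc}
\gamma:=\Big(\frac{\beta-Id}{\e}-\bar\beta\Big)\1_\Omega\quad\text{satisfies}\quad\curl\gamma=f:=\sum_i\xi_i\delta_{x_i}-\bar\mu\quad\text{in }\R^2 .
\end{equation}
In other words, $\curl\beta=\mu$ and $\beta$ has the tangential trace of $Id+\e\bar\beta$. Infima are taken over admissible pairs. Throughout, $\e$ is small and the constants $c,C>0$ do not depend on it.

\subsection{Main Results}\label{sec:main}

We set $\kappa=3/4$ in single slip and $\kappa=1$ in double slip.

\begin{theorem}[Expansion of the energy]\label{thm:energy}
For every regular minimizer it holds
\[
F_0-\cS\frac{\log N}{N}-\frac CN\le\inf F_\e\le F_0-\frac34\cS\frac{\log N}{N}+\frac CN .
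\]
In single and in double slip, $\big|\inf F_\e-F_0+\kappa\cS\frac{\log N}{N}\big|\le\frac CN$.
\end{theorem}

As $W$ need not be quasiconvex, we describe \emph{almost minimizers}. These are admissible pairs with $F_\e(\mu,\beta)\le\inf F_\e+\Lambda/N$ for a fixed $\Lambda$, on which the constants may depend. Let $x_{ij}=x_i-x_j$ and $n_i(r)=\#\{j:|x_{ij}|\le r\}$.

\begin{theorem}[Formation of walls]\label{thm:walls}
An almost minimizer has between $cN$ and $CN$ dislocations, and the following holds for all $0<r\le1$.
\begin{enumerate}
\item For every regular minimizer, $\frac1N\sum_in_i(r)\ge cN^{3/4}r$.
\item In single and in double slip,
\[
\frac1N\sum_i\left|\log\frac{n_i(r)}{\max\{1,\,N^\kappa r,\,Nr^2\}}\right|\le C .
\]
\item In single slip, let $\vartheta_{ij}$ be the angle between $\xi_i$ and $x_{ij}$. Summing over all pairs with $N^{-3/4}<|x_{ij}|\le N^{-1/4}$, we have
\[
\sum\frac{\cos^2\vartheta_{ij}}{|x_{ij}|}\le\frac{C}{\log N}\sum\frac1{|x_{ij}|}.
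\]
\end{enumerate}
\end{theorem}

By the first statement, a dislocation has on average at least $cN^{1/4}$ neighbours within the distance $N^{-1/2}$. By the second, the configuration around a typical dislocation is one-dimensional, with spacing $N^{-\kappa}$, up to the scale $N^{\kappa-1}$, and two-dimensional above it. By the third, the walls are perpendicular to the Burgers vector. In double slip the pattern survives in the limit.

\begin{theorem}[Subgrain boundaries]\label{thm:limit}
Every sequence of almost minimizers $(\mu_\e,\beta_\e)$, $\e\to0$, has a subsequence such that
\[
\frac{\mu_\e}{\e N}\stackrel{*}{\rightharpoonup}\mu\ \text{ in }\mathcal M(\overline\Omega;\R^2),\qquad\frac{\beta_\e-Id}{\e N}\rightharpoonup\beta\ \text{ in }L^p(\Omega;\R^{2\times2}).
\]
In single slip, $(\mu,\beta)=(\mu_0,\beta_0)$. In double slip there is $\omega\in SBV(\R^2)$, vanishing outside $\Omega$, with jump set $S_\omega$, jump $[\omega]$ and normal $\nu_\omega$, such that
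\[
\beta=\beta_0+\omega J,\qquad\mu=-[\omega]\,\nu_\omega\,\mathcal H^1|_{S_\omega},\qquad\int_{S_\omega}|[\omega]|\log_+\frac1{|[\omega]|}\,d\mathcal H^1\le C .
\]
\end{theorem}

The formula for $\mu$ is Frank's relation for tilt boundaries, and the integral is the logarithmic part of the Read--Shockley energy. For a uniform bending in double slip, the lattice rotation $\omega-a\cdot x$ changes only by jumps.

\begin{remark}
We do not identify the term of order $1/N$, and we do not prove that the spacing within a wall is asymptotically constant. For regular minimizers which are neither in single nor in double slip, the coefficient is only located between $3/4$ and $1$.
\end{remark}

\section{A Counting Inequality for Incompatible Fields}\label{sec:count}

Fix an even function $0\le\chi\in C_c^\infty(\R)$ with $\chi\ge1$ on $[-2,2]$ and let $\chi_r=r^{-1}\chi(\cdot/r)$. For $g\in C_c^\infty(\R^2;\R^2)$ and $\tau\in S^1$ we define the X-ray transform and a seminorm by
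\[
X_\tau g(s)=\int_\R g(s\tau^\perp+t\tau)\cdot\tau\,dt,\qquad\|g\|_r^2=r\int_{S^1}\|\chi_r*X_\tau g\|_{L^2(\R)}^2\,d\tau .
\]
The seminorm vanishes on gradients. The inequalities of Young and H\"older give
\begin{equation}\label{eq:easy}
\|g\|_r\le C\|g\|_{L^1},\qquad\|g\|_r^2\le Cr\operatorname{diam}(\operatorname{supp}g)\,\|g\|_{L^2}^2 .
\end{equation}

We use the generalized Korn inequality of \cite{GaLePo10}, which rests on an estimate of Bourgain and Brezis, \cite{BoBr07}. For a square $Q$ it reads, with a universal constant,
\begin{equation}\label{eq:korn}
\min_{s\in\R}\|G-sJ\|_{L^2(Q)}\le C\big(\|\sym G\|_{L^2(Q)}+|\curl G|(Q)\big).
\end{equation}
For a square $Q$ of side $\delta$ let $\theta_Q\in C_c^\infty(5Q;[0,1])$ satisfy $\theta_Q=1$ on $4Q$ and $|\nabla\theta_Q|\le C/\delta$.

\begin{proposition}\label{prop:xray}
For every smooth matrix field $G$ there is a function $a_Q:(0,\delta]\to[0,\infty)$ such that
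\begin{gather*}
\sup_r a_Q(r)+\int_0^\delta a_Q(r)\frac{dr}r\le C\int_{5Q}|\sym G|^2\,dx,\\
\|\theta_Q\curl G\|_r^2\le a_Q(r)+C\frac r\delta\,|\curl G|(5Q)^2\qquad\text{for }0<r\le\delta .
\end{gather*}
\end{proposition}

\begin{proof}
Write $G=\sym G+\omega J$, set $E=\theta_Q\sym G$, and let $s$ be given by \eqref{eq:korn} on $5Q$. Then
\[
\theta_Q\curl G=\curl E-\nabla\big(\theta_Q(\omega-s)\big)-(G-sJ)\nabla^\perp\theta_Q .
\]
The second term does not contribute. By \eqref{eq:easy} and \eqref{eq:korn}, the squared seminorm of the third is at most $C\frac r\delta\big(\|\sym G\|^2_{L^2(5Q)}+|\curl G|(5Q)^2\big)$. The Fourier transform of $X_\tau g$ is $t\mapsto\hat g(t\tau^\perp)\cdot\tau$. Hence Plancherel's identity and polar coordinates yield
\[
\|\curl E\|_r^2\le C\int_{\R^2}r|k|\,|\hat\chi(r|k|)|^2\,|\hat E(k)|^2\,dk .
\]
The function $t|\hat\chi(t)|^2$ is bounded and integrable with respect to $dt/t$ on $(0,\infty)$. Thus we can take $a_Q(r)=C\|\curl E\|_r^2+C\frac r\delta\|\sym G\|^2_{L^2(5Q)}$.
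\end{proof}

Conversely, the seminorm counts pairs of dislocations if their Burgers vectors lie in a cone.

\begin{lemma}\label{lem:count}
Let $g=\sum_i\xi_i\sigma^i$ be a finite sum with $0\le\sigma^i\in C_c^\infty(\R^2)$. Let $I$ be a set of indices for which $\sigma^i$ has integral one and support in $B_r(x_i)$.
\begin{enumerate}
\item If $\xi_i\cdot\tau\ge c_1$ for all $i$ and all $\tau$ in an arc of length $c_1$, then $\|g\|_r^2\ge c_1^3\,\#\{(i,j)\in I^2:|x_{ij}|\le r\}$.
\item If $\xi_i=b$ for all $i$, then $\|g\|_r^2\ge cr\sum_{i,j\in I,\,|x_{ij}|>r}(b\cdot x_{ij})^2/|x_{ij}|^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $\xi_i\cdot\tau$ have the same sign, then $|\chi_r*X_\tau g|(s)\ge r^{-1}\sum_{i\in I}|\xi_i\cdot\tau|\1_{\{|s-x_i\cdot\tau^\perp|\le r\}}$. Therefore
\[
r\|\chi_r*X_\tau g\|_{L^2}^2\ge\sum_{i,j\in I}|\xi_i\cdot\tau||\xi_j\cdot\tau|\,\1_{\{|x_{ij}\cdot\tau^\perp|\le r\}} .
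\]
This proves the first claim. For the second, integrate each term over the directions $\tau$ whose angle with $x_{ij}$ is at most $t_0=r/|x_{ij}|$, and use $\int_{-t_0}^{t_0}\cos^2(\vartheta+t)\,dt\ge\cos^2\vartheta\int_{-t_0}^{t_0}\cos^2t\,dt$.
\end{proof}

\section{A Quantitative Linearization with Mixed Growth}\label{sec:lin}

In this section we bound the renormalized energy
\[
\cR=N^2\big(F_\e(\mu,\beta)-F_0\big)
\]
from below by a quadratic energy, up to an error $CN$. We rely on the rigidity estimate \cite[Theorem 1.3]{Gi19}: for a bounded, simply connected Lipschitz domain $U$ and $\beta\in L^p(U;\R^{2\times2})$ whose curl is a finite measure, there is $R\in SO(2)$ with
\begin{equation}\label{eq:rig}
\int_U\Phi(\beta-R)\,dx\le C\Big(\int_UW(\beta)\,dx+|\curl\beta|(U)^2\Big).
\end{equation}
The constant is invariant under dilations of $U$. Note that $\Phi$ is comparable to a convex function, that $\Phi(A+A')\le C(\Phi(A)+\Phi(A'))$, and that
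\begin{equation}\label{eq:e}
|e(A)|\le\dist(A,SO(2)),\qquad|e(A)-\sym(A-Id)|\le C\Phi(A-Id).
\end{equation}
The following a priori bounds are obtained as in the compactness proof of \cite{Gi19}.

\begin{lemma}\label{lem:apriori}
If $\cR\le0$, then $\sum_i|\xi_i|^2\le CN$ and
\begin{equation}\label{eq:apriori}
\int_\Omega\Phi(\beta-Id)\,dx\le C\e^2N^2 .
\end{equation}
Moreover, every admissible pair with the bound \eqref{eq:apriori} satisfies
\begin{equation}\label{eq:split}
\cR=\frac1{\e^2}\int_\Omega W(\beta)\,dx-\int_\Omega\Big(\frac12\cC\bar\beta:\bar\beta+\cC\bar\beta:\gamma\Big)dx-N\sum_i\zeta(x_i)\cdot\xi_i+O(N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:e} and Young's inequality, the load is bounded by half of the elastic term plus a constant. Hence $\int_\Omega W(\beta)\le C\e^2N^2$.

Let $A=B_{2r}(x_i)\setminus B_r(x_i)$ with $2r\le\rho_\e$. Applying \eqref{eq:rig} on two overlapping sectors, we find $R\in SO(2)$ with $\int_A\Phi(\beta-R)\le C\int_AW(\beta)$. The circulation of $\beta-R$ around $x_i$ is $\e\xi_i$, so Jensen's inequality gives $\int_AW(\beta)\ge cr^2\Phi(\e\xi_i/r)$. For $2r=\rho_\e$ this shows $|\xi_i|\le CN$. Thus the lower bound equals $c\e^2|\xi_i|^2$ for $r\ge\sqrt\e$. Summing over $i$ and over at least $cN$ dyadic radii yields $\sum_i|\xi_i|^2\le CN$.

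Now \eqref{eq:rig} on $\Omega$ gives a rotation $R$ with $\int_\Omega\Phi(\beta-R)\le C\e^2N^2$, and hence $\|\beta-R\|_{L^1}\le C\e N$. Testing \eqref{eq:bc} with linear functions shows $|\int\gamma\,dx|\le CN$. Therefore $|R-Id|\le C\e N$, and \eqref{eq:apriori} follows.

Finally, assume \eqref{eq:apriori}. Then $\|\gamma\|_{L^1}\le CN$, and by \eqref{eq:e} the load contributes $-N\int_\Omega\Sigma:(\bar\beta+\gamma)+o(1)$ to $N^2F_\e$. By Definition \ref{def:reg} and \eqref{eq:bc},
\[
\int_\Omega(\cC\beta_0-\Sigma):\gamma\,dx=-\int\zeta\cdot df=N\cS-\sum_i\zeta(x_i)\cdot\xi_i+O(1).
\]
Since $|\bar\beta-N\beta_0|\le C$, this implies \eqref{eq:split}.
\end{proof}

Let $K\ge1$ be a constant to be fixed below. We introduce the radii $\ell_i=K\e|\xi_i|$ and the weight
\[
w=\e^{3/4}+\sum_iw_i,\qquad w_i(x)=\frac{\e|\xi_i|}{|x-x_i|+\ell_i}\1_{B_{\rho_\e}(x_i)}(x).
\]

\begin{lemma}[Weighted rigidity]\label{lem:weight}
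If $\cR\le0$, then $\int_\Omega w\,\Phi(\beta-Id)\,dx\le C_*\int_\Omega w\,W(\beta)\,dx+C\e^2N$, where $C_*$ does not depend on $K$.
\end{lemma}

\begin{proof}
The constant part of $w$ is handled by \eqref{eq:apriori}. Fix $i$, center all discs at $x_i$, and let $r,s$ run through the radii $2^{-k}\rho_\e\ge\ell_i$, $k\ge0$. Set $I(r)=\int_{B_r}W(\beta)+\e^2|\xi_i|^2$ and let $R_r$ be given by \eqref{eq:rig} on $B_r$. Then $|R_r-R_{2r}|^2\le CI(2r)/r^2$ and $|R_{\rho_\e}-Id|\le C\e N/\rho_\e$. Telescoping and the Cauchy--Schwarz inequality give
\[
\int_{B_r}\Phi(\beta-Id)\,dx\le C\sum_{s\ge r}\Big(\frac rs\Big)^{3/2}I(s)+C\e^2N^2\frac{r^2}{\rho_\e^2}.
\]
The function $w_i$ is comparable to $\e|\xi_i|\sum_rr^{-1}\1_{B_r}$. Hence
\[
\int w_i\,\Phi(\beta-Id)\,dx\le C\e|\xi_i|\Big(\sum_s\frac{I(s)}s+\frac{\e^2N^2}{\rho_\e}\Big)\le C\int w_iW(\beta)\,dx+C\e^2|\xi_i|^2 .
\]
It remains to sum over $i$.
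\end{proof}

Fix a probability density $\sigma\in C_c^\infty(B_{1/4})$ and let $\sigma_r=r^{-2}\sigma(\cdot/r)$. For a bounded vector field $g$ with compact support and integral zero we set
\[
\cE(g)=\frac12\int_{\R^2}\cC(\eta*g):(\eta*g)\,dx .
\]
We apply this to $\tilde f=\sum_i\xi_i\sigma_{\ell_i}(\cdot-x_i)-\bar\mu$, which has integral zero by \eqref{eq:bc}.

\begin{proposition}\label{prop:lin}
There is $K$ with the following property. Let $u\in C_c^\infty(\Omega;\R^2)$. If $\e$ is small, depending on $u$, and $\cR\le0$, then
\[
\cR\ge\cE(\tilde f)-N\sum_i\zeta(x_i)\cdot\xi_i+Y(u)-CN,\qquad Y(u):=N^2\int_\Omega\cC\nabla u:\Big(\frac\gamma N-\frac12\nabla u\Big)dx .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A pointwise inequality.} Given $C_0$, we claim that there are $C_1,t_0>0$ such that
\begin{equation}\label{eq:point}
(1-C_1C_*t)W(A)\ge\cC H:(A-Id)-\frac12\cC H:H-C_1t\,\Phi(A-Id)-Ct^3
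\end{equation}
for all matrices $A,H$ with $|H|\le C_0t$ and $t\le t_0$. By \eqref{eq:e} we can choose $C_1$ with $|\cC H:(A-Id-e(A))|\le C_1t\,\Phi(A-Id)$. Let $d=\dist(A,SO(2))$, let $C_2$ be large and then $t_0$ small. If $d\ge C_2t$, the left hand side of \eqref{eq:point} is at least $cd\min\{d,1\}\ge cC_2td\ge\cC H:e(A)$. If $d<C_2t$, then $W(A)=W(Id+e(A))$, and the left hand side equals
\[
\frac12\cC e(A):e(A)+O(t^3)\ge\cC H:e(A)-\frac12\cC H:H-Ct^3 .
\]
In both cases \eqref{eq:point} follows.

\textbf{Step 2.} \emph{The test field.} Let $\tilde\gamma=\eta*\tilde f$ and $H=\e(\bar\beta+\tilde\gamma+N\nabla u)$. We have
\[
|\tilde\gamma(x)|\le C\sum_i\frac{|\xi_i|}{|x-x_i|+\ell_i}+CN .
\]
Since $\e N/\rho_\e\ll\e^{3/4}$, it follows that $|H|\le C_0w$ with $C_0$ independent of $K$ and $u$. Fix $K$ so that $w\le2/K\le t_0$. We integrate \eqref{eq:point} with $A=\beta$ and $t=w$, and use Lemma \ref{lem:weight} and $\int_\Omega w^3\le C\e^2N$. As $\operatorname{div}\cC\tilde\gamma=0$, there is no mixed term of $\tilde\gamma$ and $\nabla u$, and we obtain
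\[
\frac1{\e^2}\int_\Omega W(\beta)\,dx\ge\int_\Omega\Big(\frac12\cC\bar\beta:\bar\beta+\cC\bar\beta:\gamma+\cC\tilde\gamma:\gamma\Big)dx-\cE(\tilde f)+Y(u)-CN .
\]
Write $\cC\tilde\gamma=\nabla^\perp z$. Then $|\nabla z|\le C/\e$, and $z$ is bounded because $\tilde\gamma=O(|x|^{-2})$ at infinity. Thus
\[
\int\cC\tilde\gamma:\gamma\,dx=-\int z\cdot df=-\int z\cdot\tilde f\,dx+O\Big(\sum_i|\xi_i|\frac{\ell_i}\e\Big)=2\cE(\tilde f)+O(N).
\]
We conclude by \eqref{eq:split}.
\end{proof}

\section{Proof of the Energy Expansion}\label{sec:energy}

In Subsections \ref{sec:self} and \ref{sec:lower} we consider an admissible pair with $\cR\le0$. For all other pairs the lower bounds of Theorem \ref{thm:energy} are trivial.

\subsection{The Self-Energy}\label{sec:self}

We call $\xi\in\mathbb S\setminus\{0\}$ \emph{good} at $x\in\overline\Omega$ if $\psi(\xi)-\zeta(x)\cdot\xi<c_0$. Near any point $y$, this difference is bounded away from zero for all nonzero $\xi$ which are not active at $y$. By compactness we can therefore choose $0<c_0\le\frac12\min_{\mathbb S\setminus\{0\}}\psi$ and $0<\delta_0\le1$ such that
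\begin{equation}\label{eq:good}
\text{all vectors which are good somewhere in a disc of radius $5\delta_0$ are active at a common point.}
\end{equation}
A dislocation is good if $\xi_i$ is good at $x_i$, and bad otherwise. Let $\alpha_i=\psi(\xi_i)-\zeta(x_i)\cdot\xi_i\ge0$. Good dislocations satisfy $|\xi_i|\le C$, bad ones $\alpha_i\ge c|\xi_i|^2$. We set
\[
\lambda=\sum_i(1+|\xi_i|)\delta_{x_i},\qquad\cB=\sum_{i\text{ bad}}(1+|\xi_i|),\qquad P(r)=(\lambda\otimes\lambda)(\{|x-y|\le r\}).
\]
The number $P(r)$ is comparable to $\sum_Q\lambda(Q)^2$, the sum being over a grid of mesh $r$. In particular,
\begin{equation}\label{eq:P}
P(tr)\le Ct^2P(r)\ \text{ for }t\ge1,\qquad P(r)\le C\,\#\{(i,j):i,j\text{ good},\ |x_{ij}|\le r\}+C\cB^2 .
\end{equation}
For $\rho_\e\le h\le N^{-1/2}$ we define the coarse-grained quantities
\[
f_h=\sigma_h*\tilde f=\sum_i\xi_i\sigma^i-\sigma_h*\bar\mu,\qquad\gamma_h=\eta*f_h,\qquad D_h=\int_{\R^2}|\sym\gamma_h|^2\,dx .
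\]
Here $\sigma^i$ is a probability density supported in $B_{h/2}(x_i)$, and $\curl\gamma_h=f_h$.

As $\nabla^\perp\zeta$ is symmetric, $\zeta$ is divergence-free. Extending its stream function, we extend $\zeta$ to a divergence-free Lipschitz field with compact support. Then $\int\zeta\cdot f_h=-\int\nabla^\perp\zeta:\sym\gamma_h$, and consequently
\begin{equation}\label{eq:mass}
\Big|\sum_i\zeta(x_i)\cdot\xi_i-N\cS\Big|\le C\big(\sqrt{D_h}+Nh+1\big).
\end{equation}

\begin{lemma}\label{lem:self}
For $\rho_\e\le h\le N^{-1/2}$ it holds
\[
\cE(\tilde f)-N\sum_i\zeta(x_i)\cdot\xi_i\ge N\cS\log h+c(D_h+N\cB)-C\big(P(h)+N+\log^2h\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Splitting of the kernel.} The symbol $\hat\eta$ is smooth away from the origin, odd, imaginary and $(-1)$-homogeneous. Hence $\cE(g)=(2\pi)^{-2}\int V\hat g\cdot\overline{\hat g}\,dk$ for a real symmetric matrix field $V\ge0$ which is smooth away from the origin, even and $(-2)$-homogeneous. Comparing the logarithmic divergence of both sides for $g=\xi(\sigma_t-\sigma_1)$ as $t\to0$, we find $(2\pi)^{-2}\int_{S^1}V=\Psi$.

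Let $0<\Theta\le1$ be smooth and radial, equal to $1$ near $0$ and to $|k|^{-1}$ for large $|k|$. Let $U$ be the inverse Fourier transform of $(1-\Theta)V$. Since $|\hat\sigma|^2\le C\Theta$, splitting $V=\Theta(h\,\cdot)V+(1-\Theta(h\,\cdot))V$ gives
\begin{equation}\label{eq:U}
\cE(\tilde f)\ge cD_h+\iint U\Big(\frac{x-y}h\Big)\tilde f(x)\cdot\tilde f(y)\,dx\,dy .
\end{equation}
Moreover,
\[
U(x)=\Psi\log_+\frac1{|x|}+O\big((1+|x|)^{-3}\big).
\]
For $|x|\ge1$ this follows by integration by parts, as $(1-\Theta)V$ is a smooth symbol of order $-2$. For $|x|<1$, cut the Fourier integral smoothly at $|k|\sim1/|x|$. The inner part equals $\Psi\log(1/|x|)+O(1)$, and the outer part is bounded after one integration by parts.

\textbf{Step 2.} \emph{The short-range part.} The terms in \eqref{eq:U} which involve $\bar\mu$ are bounded by $CN^2h^2\le CN$. By \eqref{eq:P}, $\sum_{i,j}|\xi_i||\xi_j|(1+|x_{ij}|/h)^{-3}\le CP(h)$. Let $k_r(x)=|B_r(0)\cap B_r(x)|/(\pi r^2)$. Then $\int_0^hk_r(x)\frac{dr}r=\log_+(h/|x|)+O(\1_{\{|x|\le2h\}})$, and $k_r(x_{ij})=0$ for $i\ne j$ and $r\le\rho_\e$. As $\ell_i\ll\rho_\e$, the double integral in \eqref{eq:U} is therefore at least
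\[
\sum_i\psi(\xi_i)\log\frac{\rho_\e}{\ell_i}+\int_{\rho_\e}^h\sum_{i,j}k_r(x_{ij})\,\Psi\xi_i\cdot\xi_j\,\frac{dr}r-CP(h)-CN .
\]
The total Burgers vector in a disc belongs to $\mathbb S$, and $\zeta$ is Lipschitz with $\zeta(x_i)\in Z$. Hence
\[
\sum_{i,j}k_r(x_{ij})\,\Psi\xi_i\cdot\xi_j=\frac1{\pi r^2}\int_{\R^2}\psi\Big(\sum_{x_i\in B_r(y)}\xi_i\Big)dy\ge\sum_i\zeta(x_i)\cdot\xi_i-CrN .
\]

\textbf{Step 3.} \emph{Conclusion.} Since $\log\ell_i=-N+\log(K|\xi_i|)$, the left hand side of the claim is at least
\[
cD_h+(N+\log\rho_\e)\sum_i\alpha_i+\log h\sum_i\zeta(x_i)\cdot\xi_i-\sum_i\psi(\xi_i)\log(K|\xi_i|)-CP(h)-CN .
\]
The last sum is bounded by $CN+C\log N\sum_i\alpha_i$. Moreover, $\log\rho_\e=o(N)$ and $\sum_i\alpha_i\ge c\cB$. The claim now follows from \eqref{eq:mass} and Young's inequality.
\end{proof}

For $h=\rho_\e$ we have $P(h)\le CN$. Thus Proposition \ref{prop:lin} and Lemma \ref{lem:self} imply
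\begin{equation}\label{eq:rough}
\cB\le o(N),\qquad Y(u)\le o(N^2)\quad\text{for every }u\in C_c^\infty(\Omega;\R^2).
\end{equation}
In the same way, the choice $h=N^{-1/2}$ shows that $\cR\ge-\frac12\cS N\log N-CN$ if the dislocations keep a distance $cN^{-1/2}$ from each other.

\subsection{The Lower Bound}\label{sec:lower}

We remove the term $P(h)$ by means of Section \ref{sec:count}. Let $h\le r\le\delta\le\delta_0$, and let $Q$ run through those squares of a grid of mesh $\delta$ which meet $\Omega$. There are at most $C\delta^{-2}$ of them. Let $\cB_Q$ be the part of $\cB$ located in $6Q$ and set
\[
g_Q=\theta_Q\sum_{i\text{ good}}\xi_i\sigma^i,\qquad M_Q=\lambda(6Q)+N\delta^2 .
\]
We apply Proposition \ref{prop:xray} to $\gamma_h$ and estimate the bad dislocations and $\sigma_h*\bar\mu$ by \eqref{eq:easy}. This gives
\begin{equation}\label{eq:local}
\|g_Q\|_r^2\le C\Big(a_Q(r)+\cB_Q^2+\frac r\delta M_Q^2\Big),\qquad\sum_Q\Big(\sup a_Q+\int_0^\delta a_Q\frac{dr}r\Big)\le CD_h .
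\end{equation}
By \eqref{eq:good} there is $y\in\overline\Omega$ such that $\zeta(y)\cdot\xi_i=\psi(\xi_i)\ge c$ for all good dislocations in $6Q$. Hence the first part of Lemma \ref{lem:count} applies to $g_Q$, with an arc around the direction of $\zeta(y)$ and with $I$ the good dislocations in $3Q$. Summing over $Q$ and using \eqref{eq:P}, we obtain the counting inequality
\begin{equation}\label{eq:count}
P(r)\le C\Big(\sum_Qa_Q(r)+\cB^2+\frac r\delta\big(P(\delta)+N^2\delta^2\big)\Big).
\end{equation}

\begin{proposition}\label{prop:master}
There is $K_0$ such that for $N^{-1}\le h\le N^{-1/2}$ and $K_0h\le\delta\le\delta_0$ it holds
\[
\cR\ge N\cS\log h+c(D_h+N\cB)-CN-C\frac h\delta\big(P(\delta)+N^2\delta^2\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:local} there is $r\in[h,K_0h]$ with $\sum_Qa_Q(r)\le CD_h/\log K_0$. We combine Proposition \ref{prop:lin} for $u=0$ with Lemma \ref{lem:self} and estimate $P(h)\le P(r)$ by \eqref{eq:count}. For large $K_0$ the term $CD_h/\log K_0$ is absorbed by $cD_h$. By \eqref{eq:rough}, the term $C\cB^2$ is absorbed by $cN\cB$.
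\end{proof}

In single slip the energy controls, in addition, the density on scales above $N^{-1/4}$.

\begin{lemma}\label{lem:single}
In single slip, $P(\delta)\le CN^2\delta^2+C\delta^{-2}(D_h+\cB^2)$ for $h\le\delta\le\delta_0$.
\end{lemma}

\begin{proof}
Let $0\le\tilde\sigma\in C_c^\infty(B_3)$ with $\tilde\sigma\ge1$ on $B_2$, and $\tilde\sigma_\delta=\delta^{-2}\tilde\sigma(\cdot/\delta)$. For each of the finitely many vectors $b$ which are good somewhere, set
\[
u_b=\tilde\sigma_\delta*\Big(\sum_{i\text{ good},\ \xi_i=b}\sigma^i-\sum_{m:\,b_m=b}N_m\,\sigma_h*q_m\Big).
\]
By \eqref{eq:good} and the single slip assumption, these functions have disjoint supports. Since $\curl f_h=\curl\curl\sym\gamma_h$, we have
\[
-\sum_bb^\perp\cdot\nabla u_b=\curl\curl(\tilde\sigma_\delta*\sym\gamma_h)-\curl\Big(\tilde\sigma_\delta*\sum_{i\text{ bad}}\xi_i\sigma^i\Big).
\]
The supports lie in a fixed bounded set. So Poincar\'e's inequality in the direction $b^\perp$ yields
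\begin{equation}\label{eq:ub}
\|u_b\|_{L^2}\le C\|b^\perp\cdot\nabla u_b\|_{L^2}\le C\delta^{-2}\big(\sqrt{D_h}+\cB\big).
\end{equation}
As $\tilde\sigma_\delta*\sigma^i\ge\delta^{-2}$ on $B_\delta(x_i)$, the number of pairs of good dislocations within distance $\delta$ is at most $C\delta^2(N^2+\sum_b\|u_b\|_{L^2}^2)$. We conclude by \eqref{eq:P}.
\end{proof}

For an arbitrary regular minimizer we use Proposition \ref{prop:master} with $h=N^{-1}$, $\delta=\delta_0$ and $P(\delta_0)\le CN^2$. In single slip we use it with $h=N^{-3/4}$ and $\delta=TN^{-1/4}$. By Lemma \ref{lem:single} its last term is then bounded by $CTN+CT^{-3}(D_h+\cB^2)$, and we take $T$ large. Altogether,
\begin{equation}\label{eq:lower}
\cR\ge N\cS\log h+c(D_h+N\cB)-CN\qquad\text{for }
\begin{cases}h=N^{-1}&\text{in all cases},\\ h=N^{-3/4}&\text{in single slip}.\end{cases}
\end{equation}
These are the lower bounds of Theorem \ref{thm:energy}.

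\subsection{The Upper Bound}

In this subsection $L=N^{-1/4}$ for an arbitrary regular minimizer, or $L=1$ in double slip, and $h=1/(NL)$. We first move $\bar\mu$ onto continuous walls at distance $L$ and then discretize the walls.

\begin{lemma}[Continuous walls]\label{lem:walls}
There are nonnegative measures $\nu_m$ on $\overline{\Omega_m}$ of mass $N_m\int q_m$, and a function $\omega$ and a matrix field $G$ vanishing outside $\Omega$, such that
\[
\sum_mb_m\nu_m-\bar\mu=\curl(\omega J+G)\ \text{ in }\R^2,\qquad|\omega|\le CN,\qquad|G|\le C\sqrt N,
\]
and
\begin{enumerate}
\item $\nu_m(B_r(x))\le Cr/h$ for all $x$ and $r\le h$;
\item for $h\le r\le1$ there are at most $CN\sqrt{h/r}$ discs of radius $r$ outside of which $\nu_m$ has mass at most $CN\sqrt{h/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_k=2^{-k}L$. We will write $N_mq_m=\sum_{k\ge0}q^k$ with $q^k\ge0$ and $\sum_{j>k}\int q^j\le CN2^{-k}$. We will then move the mass of $q^k$ by at most $CL_k$ onto parallel lines with spacing comparable to $L_k$. The resulting measures $\nu^k$ will have line density at most $CNL_k$, and $\nu_m=\sum_k\nu^k$.

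This implies the two properties. Indeed, the levels with $L_k\ge r$ contribute at most $CNLr$ to $\nu_m(B_r(x))$, and the others at most $CNr^2$. The levels up to $k$ are covered by $C/(L_kr)=CN2^kh/r$ discs of radius $r$, and we choose $2^k\sim\sqrt{r/h}$.

\textbf{Step 1.} \emph{The case $L=N^{-1/4}$.} We treat each $m$ separately and rotate the coordinates so that $b_m=|b_m|e_1$. Let $d=\dist(\cdot,\R^2\setminus\Omega_m)$, $\theta_k=\min\{1,(2^kd-1)_+\}$ for $k\ge0$, $\theta_{-1}=0$, and $q^k=N_mq_m(\theta_k-\theta_{k-1})$. Then $|\nabla q^k|\le C2^kN$ and $q^k$ is supported in $\{d\ge2^{-k}\}$.

For each $x_2$ let $v_k(\cdot,x_2)\ge0$ solve $-\partial_1^2v_k=q^k$ on every interval $(jL_k,(j+1)L_k)$, $j\in\mathbb Z$, with zero boundary values. Then $v_k$ is supported in $\Omega_m$. The measure $\nu^k=q^k+\partial_1^2v_k$ is nonnegative and arises by moving the mass in each interval to its endpoints. Moreover,
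\[
e_1(\nu^k-q^k)=-\curl\big(\partial_1v_k\,J+\partial_2v_k\,e_2\otimes e_2\big),
\]
where $|\partial_1v_k|\le CNL_k$ and $|\partial_2v_k|\le C2^kNL_k^2=C2^{-k}\sqrt N$. Summing over $k$ and $m$ gives $\omega$ and $G$.

\textbf{Step 2.} \emph{Double slip, $L=1$.} We treat each pair $m,m'$ separately and use the coordinates $y=(b_m\cdot x,b_{m'}\cdot x)$. Then $\nabla v=\partial_{y_1}v\,b_m+\partial_{y_2}v\,b_{m'}$. So adding $\curl(-vJ)$ changes the pair of densities by $\nabla_yv$, and we will have $G=0$.

For a rectangle $R=(0,l_1)\times(0,l_2)$ let $v_R=(1-y_1/l_1-y_2/l_2)\1_R$. Both components of
\[
(1/l_1,1/l_2)\1_R+\nabla_yv_R
\]
are nonnegative measures on $\partial R$ with line density at most one. Let $A\ge2$ be an integer. A vector $t$ with positive components whose ratio lies in $[1/A,A]$ is a nonnegative combination of $(A,1)$ and $(1,A)$. Cut a square $Q$ of side $l$ once into $A$ vertical and once into $A$ horizontal strips. Combining the corresponding functions $v_R$, we obtain a function bounded by $C|t|l$ and supported in $\overline Q$ which moves $t\1_Q$ onto the sides of the strips, with line density at most $C|t|l$.

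It remains to decompose $q=(N_mq_m,N_{m'}q_{m'})$. Let $C_1N$ be a Lipschitz constant of $q$ in $\Omega_m$. Consider the dyadic squares $Q\subseteq\Omega_m$ with center $y_Q$ and side $l\le l_0$, and set $p_Q=q(y_Q)-3C_1Nl\,(1,1)$. For small $l_0\le1$ the components of $p_Q$ lie in $[cN,CN]$. Let $t_Q=p_Q$ for the maximal squares, and otherwise $t_Q=p_Q-p_{\hat Q}$, where $\hat Q$ is the parent of $Q$. In the latter case the components of $t_Q$ lie in $[2C_1Nl,4C_1Nl]$. Thus one value of $A$ works for all $t_Q$, and $q=\sum_Qt_Q\1_Q$ almost everywhere. The squares of side less than $2^{-k}$ carry mass at most $CN2^{-k}$. We take for $q^k$ the contribution of the squares of side $2^{-k}$ and apply the construction above to each square. The sum of the resulting functions is bounded by $CN$.
\end{proof}

\begin{lemma}[Discretization]\label{lem:round}
There are disjoint discs $B_{ch}(x_{m,j})\subseteq\Omega$, $1\le j\le\nu_m(\overline\Omega)$, within distance $Ch$ of $\Omega_m$, and vector fields $g_m$ vanishing outside $\Omega$ such that
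\[
\curl g_m=\sum_j\sigma_{ch}(\cdot-x_{m,j})-\nu_m\ \text{ in }\R^2,\qquad\int|g_m|^2\,dx+h\int|g_m|^3\,dx\le CN .
\]
\end{lemma}

\begin{proof}
By the bi-Lipschitz Schoenflies theorem \cite{Tu80}, $\overline\Omega$ is a bi-Lipschitz image of the closed unit square. We call the images of its dyadic squares cells, and use the generations down to a side $r\sim h$. Common edges are assigned so that the generations are nested partitions.

Order the finest cells so that those inside any cell are consecutive, and round the partial sums of their $\nu_m$-masses down to integers. Taking differences assigns to every cell an integer $z_Q\ge0$, additive in $Q$, such that $d_Q=z_Q-\nu_m(Q)$ satisfies $|d_Q|<1$. In each generation $\sum_Qd_Q=0$, because the total mass is an integer. By the second property in Lemma \ref{lem:walls}, the generation of side $r$ satisfies
\begin{equation}\label{eq:dQ}
\sum_Q|d_Q|=2\sum_Q(d_Q)_-\le2\sum_Q\min\{1,\nu_m(Q)\}\le CN\sqrt{h/r}.
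\end{equation}
In a finest cell $z_Q\le C$, and $z_Q=0$ if $\nu_m(Q)=0$. So we can place $z_Q$ disjoint discs of radius $ch$ in it, simultaneously for all $m$. Let $\tilde\nu_m=\sum_j\sigma_{ch}(\cdot-x_{m,j})$ and $\nu=\nu_m+\tilde\nu_m$.

For a smooth function $u$ let $u_Q$ be its mean over $Q$. Poincar\'e's inequality gives $|u(x)-u_Q|\le C\int_Q|\nabla u(y)||x-y|^{-1}dy$ for $x\in Q$, and $|u_Q-u_{\hat Q}|\le Cr^{-1}\int_{\hat Q}|\nabla u|$. Hence
\[
\int u\,d(\tilde\nu_m-\nu_m)=\sum_{Q\text{ finest}}\int_Q(u-u_Q)\,d(\tilde\nu_m-\nu_m)+\sum_{Q\ne\overline\Omega}d_Q(u_Q-u_{\hat Q})\le C\int_\Omega|\nabla u|\,H\,dy,
\]
where, with $r$ dyadic,
\[
H(y)=\sum_{r\le Ch}\frac{\nu(B_r(y))}r+\sum_{ch\le r<1}\ \sum_{Q\text{ of side }r}\frac{|d_Q|}r\1_{\hat Q}(y).
\]
Let $s\in\{2,3\}$. As $\nu(B_r)\le Cr/h$, the $s$-th power of a term of the first sum has integral at most $CNh^{2-s}(r/h)$. By \eqref{eq:dQ}, the corresponding bound for one generation in the second sum is $CNh^{2-s}\sqrt{h/r}$. Summing the norms yields $\int H^s\le CNh^{2-s}$. The Hahn--Banach theorem now provides $g_m$ with $|g_m|\le CH\1_\Omega$.
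\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
In view of \eqref{eq:lower}, it remains to find an admissible pair with $\cR\le N\cS\log h+CN$.

\textbf{Step 1.} \emph{The competitor.} Put a dislocation with Burgers vector $b_m$ at each $x_{m,j}$, and relabel these as $(x_i,\xi_i)$. As $\rho_\e\ll h$, this is a dislocation density. There are fields $\eta_i$ supported in $B_i=B_{ch}(x_i)$ with
\[
\curl\eta_i=\xi_i\big(\delta_{x_i}-\sigma_{ch}(\cdot-x_i)\big),\qquad|\eta_i-\eta_{\xi_i}(\cdot-x_i)|\le C/h\ \text{ in }B_i .
\]
Indeed, cut off $\eta_{\xi_i}$ in the unit disc, correct the curl by a smooth field with compact support, and rescale. Set
\[
\gamma'=G+\sum_mb_m\otimes g_m,\qquad\gamma=\sum_i\eta_i+\gamma'+\omega J,\qquad\beta=Id+\e(\bar\beta+\gamma).
\]
Then \eqref{eq:bc} holds, $\int|\gamma'|^2+h\int|\gamma'|^3\le CN$, and $\|\bar\beta+\gamma'+\omega J\|_{L^3(\Omega)}\le CN$.

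\textbf{Step 2.} \emph{Linearization.} Let $A_\e=\bigcup_iB_\e(x_i)$. Since $p<2$, we have $\int_{B_\e(x_i)}|\e\eta_i|^p\le C\e^2$, and hence $\int_{A_\e}\Phi(\beta-Id)\le C\e^2N$. Also $N\int_{A_\e}|\gamma|\to0$. Outside $A_\e$ we have
\[
\int_{\Omega\setminus A_\e}|\bar\beta+\gamma|^2\,dx\le CN^2,\qquad\e\int_{\Omega\setminus A_\e}|\bar\beta+\gamma|^3\,dx\le CN .
\]
In particular \eqref{eq:apriori} holds. Using \eqref{eq:split} and the inequality $W(Id+A)\le\frac12\cC A:A+C|A|^3$, valid for all $A$, we find
\[
\cR\le\frac12\int_{\Omega\setminus A_\e}\cC\gamma:\gamma\,dx-N\sum_i\zeta(x_i)\cdot\xi_i+CN .
\]

\textbf{Step 3.} \emph{The quadratic energy.} The field $\omega J$ does not contribute, and $\gamma'$ contributes at most $CN$. Each $\eta_i$ contributes $\psi(\xi_i)\log(h/\e)+O(1)$. The mixed terms are controlled by
\[
\int|\gamma'||\eta_i|\,dx\le Ch^{1/3}\|\gamma'\|_{L^3(B_i)}\le C+Ch\int_{B_i}|\gamma'|^3\,dx .
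\]
Consequently,
\[
\cR\le N\sum_i\big(\psi(\xi_i)-\zeta(x_i)\cdot\xi_i\big)+\log h\sum_i\psi(\xi_i)+CN .
\]
The term of the first sum which belongs to $x_{m,j}$ vanishes if $x_{m,j}\in\overline{\Omega_m}$. The other points are within distance $Ch$ of $\partial\Omega_m$. There are at most $C/h$ of them and each contributes at most $Ch$, so the first sum is bounded. Finally, $\sum_i\psi(\xi_i)=N\cS+O(1)$.
\end{proof}

\section{Proof of the Polygonization Results}\label{sec:pattern}

By Theorem \ref{thm:energy}, almost minimizers satisfy $\cR\le-\frac34\cS N\log N+CN\le0$. Hence the estimates of Subsections \ref{sec:self} and \ref{sec:lower} apply to them.

\begin{proof}[Proof of Theorem \ref{thm:walls}]
\textbf{Step 1.} \emph{Clustering.} By \eqref{eq:lower} we have $D_{1/N}+N\cB\le CN\log N$. Together with \eqref{eq:mass} and Lemma \ref{lem:apriori}, this shows that the number of dislocations is comparable to $N$. Thus, by the Cauchy--Schwarz inequality and \eqref{eq:P},
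\[
cN^2\delta^2\le P(\delta)\le C\sum_in_i(\delta)\qquad\text{for }\delta\le1 .
\]
Proposition \ref{prop:master} with $h=TN^{-3/4}$ gives $N\cS\log T\le CN+C\frac h\delta P(\delta)$. For large $T$ it follows that $P(\delta)\ge cN^{7/4}\delta$ whenever $K_0h\le\delta\le\delta_0$. This is the first statement. For the remaining radii it follows from $n_i\ge1$ and from monotonicity.

From now on we assume single or double slip and set $h=N^{-\kappa}$, $L=N^{\kappa-1}$. Theorem \ref{thm:energy} and \eqref{eq:lower} give
\begin{equation}\label{eq:sharp}
D_h\le CN,\qquad\cB\le C .
\end{equation}

\textbf{Step 2.} \emph{Upper bound for $n_i$.} Let $n^*(r)=\max\{1,r/h,Nr^2\}$. For $L\le r\le1$ we have $P(r)\le CN^2r^2$. This is trivial for $r\ge\delta_0$ and follows from Lemma \ref{lem:single} otherwise. Next, \eqref{eq:count} with $\delta=\min\{L,\delta_0\}$ gives $P(r)\le CNr/h$ for $h\le r\le\delta$. Hence $P(r)\le CNn^*(r)$ for all $r\le1$. Since $\log_+t\le t$, we obtain $\sum_i\log_+(n_i(r)/n^*(r))\le CN$.

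\textbf{Step 3.} \emph{Lower bound for $n_i$.} We have to show that $\sum_i\log_+(n^*(r)/n_i(r))\le CN$. Covering $\Omega$ by squares of side $r/2$ gives $\sum_i1/n_i(r)\le Cr^{-2}$, which takes care of the entry $Nr^2$ in $n^*$. For the entry $r/h$ we may assume that $r\ge2h$. Let $\delta=\min\{r/2,\delta_0\}$ and let $Q$ be a grid square of side $\delta$ which contains $n_Q\ge1$ good dislocations. By Lemma \ref{lem:count} and \eqref{eq:local},
\[
c\,n_Q\le a_Q(s)+\cB_Q^2+\frac s\delta M_Q^2\qquad\text{for }h\le s\le\delta .
\]
Set $h_Q=\delta n_Q/M_Q^2\le\delta$. If $h_Q>h$, we integrate over $(h,h_Q)$ with respect to $ds/s$. Summing over $Q$ and using \eqref{eq:sharp}, we get
\[
\sum_Qn_Q\log_+\frac{h_Q}h\le C\big(D_h+\cB^2\log N+N\big)\le CN .
\]
Now $\frac{\delta}{hn_Q}=\frac{h_Q}{h}\big(\frac{M_Q}{n_Q}\big)^2$ and $\sum_Qn_Q\log\frac{M_Q}{n_Q}\le\sum_QM_Q\le CN$. Hence $\sum_Qn_Q\log_+\frac\delta{hn_Q}\le CN$. For $x_i\in Q$ we have $n_i(r)\ge n_Q$, and the bad dislocations contribute at most $C\log N$. As $r\le C\delta$, this proves the second statement.

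\textbf{Step 4.} \emph{Orientation.} In single slip take $r=h$ and $\delta=L$. By \eqref{eq:good}, the good dislocations in $6Q$ share one Burgers vector. The second part of Lemma \ref{lem:count} and \eqref{eq:local} bound the contribution of the good pairs to the left hand side of the third statement by
\[
\frac Ch\Big(D_h+\cB^2+\frac hL\big(P(L)+N^2L^2\big)\Big)\le\frac{CN}h .
\]
The same bound holds for the at most $CN$ pairs which contain a bad dislocation. On the other hand, Steps 1 and 2 give
\[
\sum_{h<|x_{ij}|\le L}\frac1{|x_{ij}|}\ge\int_h^L\sum_i\big(n_i(s)-n_i(h)\big)\frac{ds}{s^2}\ge\frac Nh(c\log N-C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\textbf{Step 1.} \emph{The limit strain.} By Lemma \ref{lem:apriori} a subsequence converges as stated, and $\lambda/N\stackrel{*}{\rightharpoonup}\lambda_0$ in $\mathcal M(\overline\Omega)$. Splitting $\Omega$ according to whether $|\beta_\e-Id|\le1$, we see from \eqref{eq:apriori} that $\beta\in L^2$.

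By \eqref{eq:sharp}, $N^{-1}\curl f_h=N^{-1}\curl\curl\sym\gamma_h\to0$ in distributions. Hence $\mu=\mu_0-D\omega$ in $\R^2$ for some $\omega\in BV(\R^2)\subseteq L^2(\R^2)$ which vanishes outside $\Omega$. By \eqref{eq:bc} the field $(\beta-\beta_0)\1_\Omega-\omega J$ is curl-free in $\R^2$. It therefore equals $\nabla v$ with $v\in H_0^1(\Omega;\R^2)$. Passing to the limit in \eqref{eq:rough} gives
\[
\int_\Omega\cC\nabla u:\Big(\nabla v-\frac12\nabla u\Big)dx\le0\qquad\text{for all }u\in C_c^\infty(\Omega;\R^2).
\]
Letting $u\to v$ and using Korn's inequality, we find $v=0$. Thus $\beta=\beta_0+\omega J$.

In single slip, \eqref{eq:ub} and \eqref{eq:sharp} show that $\tilde\sigma_\delta*(\mu-\mu_0)=0$ for every $\delta\le\delta_0$. So $\mu=\mu_0$ and $\omega=0$.

\textbf{Step 2.} \emph{Concentration in double slip.} Good dislocations satisfy $\zeta(x_i)\cdot\xi_i\ge c(1+|\xi_i|)$, and $\cB\le C$. Hence $c\lambda_0\le\zeta\cdot\mu$, and so $c\lambda_0\le|\mu|\le\lambda_0$. For fixed $r$ we pass to the limit in the second statement of Theorem \ref{thm:walls}. To do so, bound $n_i(r)$ by the convolution of $\lambda$ with a continuous function between $\1_{\overline{B_r}}$ and $\1_{B_{2r}}$, and truncate the logarithm. This gives
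\[
\int\log_+\frac{r}{|\mu|(B_{2r}(x))}\,d|\mu|(x)\le C\qquad\text{for all }r\le1 .
\]
Let $\theta^*(x)=\limsup_{r\to0}|\mu|(B_r(x))/(2r)$. By Fatou's lemma,
\begin{equation}\label{eq:entropy}
\int\log_+\frac1{\theta^*}\,d|\mu|\le C .
\end{equation}
In particular, $\mu$ is concentrated on $\{\theta^*>0\}$. This set is $\sigma$-finite with respect to $\mathcal H^1$. It is therefore charged neither by $\mu_0$ nor by the absolutely continuous and Cantor parts of $D\omega$, see \cite[Theorem 2.56 and Proposition 3.92]{AmFuPa00}. Consequently $\mu=-[\omega]\nu_\omega\mathcal H^1|_{S_\omega}$ and $\omega\in SBV(\R^2)$. Finally, $\theta^*=|[\omega]|$ holds $\mathcal H^1$-almost everywhere on the rectifiable set $S_\omega$, so \eqref{eq:entropy} is the claimed bound.
\end{proof}

\end{document}
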